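\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}^{\circ}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Unwrapping modulo samples: the exact trade-off between amplitude, noise and sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modulo sampler records $y_i=(f(i)+\eta_i)\bmod 1$ in order to acquire a function whose amplitude $A$ is far larger than the modulus. We determine how much noise this tolerates when $f:\R^d\to\R$ is bandlimited and is sampled on a uniform grid at a fixed rate. For bounded or Gaussian noise of level $A^{-s}$ we find an explicit critical exponent $s^\star$. If $s>s^\star$, a bounded number of convolutions and roundings unwraps the samples exactly, away from a thin boundary layer. If $s<s^\star$, every estimator has worst case error of order $A$. The exponent is arithmetic: it is governed by the fractions of Galois orbits of roots of unity that fall in the band.

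For low-pass functions oversampled by a factor $\rho$ along each axis, $s^\star$ is finite if and only if $\rho>3$. For bounded noise it is a step function of order $(\log\log\rho)/\rho$, whereas earlier guarantees needed an exponent of order $1/\log\rho$. For Gaussian noise and $\rho>6$ it equals $1/(\rho^d-1)$. We also show that $1/(\rho^d-1)$ is the best exponent over all sampling designs, and that it is reached for every $\rho>1$ by adding a vanishing fraction of off-grid samples.
\end{abstract}

\section{Introduction}
Folding analog to digital converters (ADCs) and interferometric sensors report a signal $f:\R^d\to\R$ only up to integer multiples of a modulus. If the modulus and the grid spacing are scaled to $1$, the data are the $n=m^d$ numbers
\begin{equation}\label{eq:model}
y_i=(f(i)+\eta_i)\bmod 1,\qquad i\in[m]^d,
\end{equation}
where the $\eta_i$ are noise terms. To \emph{unwrap} the data is to restore the missing integers, up to one common shift.

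The classical method \cite{Itoh} adds up the wrapped differences of neighbouring samples. Fanuel and Tyagi \cite{FT} preceded it by a nearest neighbour denoising step, and obtained the optimal uniform error rate for Lipschitz functions in any dimension. This needs $f$ to change by less than $1/2$ between samples, so the sampling rate has to grow linearly with the amplitude $A$ of $f$. The reason to build a folding ADC, however, is to acquire very large amplitudes at a fixed rate.

Bhandari, Krahmer and Raskar \cite{BKR} showed that this can be done for bandlimited functions. Let $d=1$ and let $f$ be sampled at $\rho$ times the Nyquist rate, so that its spectrum lies in $[-\pi/\rho,\pi/\rho]$. Differences of order $a$ shrink $f$ and amplify the noise. In the sharpened form due to Yan \textit{et al.} \cite{Yan}, unwrapping succeeds for $|\eta_i|\le\sigma$ provided that
\begin{equation}\label{eq:hod}
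(\pi/\rho)^aA+2^a\sigma<1/2 .
\end{equation}
With $\sigma=A^{-s}$, this asks for $\rho>\pi$ and $s>1/\log_2(\rho/\pi)$. Rounding to $k$ bits is a noise of level about $2^{-k}$, so $s$ is the number of ADC bits spent per bit of dynamic range gained.

Some restriction on $s$ is unavoidable. For all integers $a\geq 0$ and $i$,
\begin{equation}\label{eq:example}
2(2+\sqrt3)^a\cos(\pi i/6)+2(2-\sqrt3)^a\cos(5\pi i/6)\in\Z .
\end{equation}
Thus for $\rho=6$, a cosine of amplitude $A=2(2+\sqrt3)^a$ has the same modulo samples as the zero function, up to noise of level $4/A$. The example works because two of the four primitive twelfth roots of unity lie in the band. We show that obstructions of this kind, suitably generalized, are the only ones. This determines the optimal exponent for every sampling rate, dimension and shape of the band.

\subsection{A sharp threshold for unwrapping on a uniform grid}
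Let the spectrum of $f$ lie in a symmetric set $\Omega\subset(-\pi,\pi)^d$ which is a finite union of compact convex sets. Let $K$ be its image in the torus $\T_d=\{z\in\mathbb{C}^d:|z_j|=1\text{ for all }j\}$ under $\xi\mapsto(e^{\iota\xi_1},\dots,e^{\iota\xi_d})$.

Given a closed connected subgroup $H\subseteq\T_d$ and a coset $\zeta H$ of finite order $N$ in $\T_d/H$, we call
\begin{equation}\label{eq:Y}
Y=\bigcup_{\gcd(j,N)=1}\zeta^jH
\end{equation}
a \emph{cyclotomic set}, of dimension $\dim Y=\dim H$. When $d=1$, the cyclotomic sets are the sets of primitive $N$th roots of unity and the whole circle. Let $\nu_Y$ be the uniform probability measure on $Y$ and put
\[
\kappa_Y=\frac{\nu_Y(K)}{1-\nu_Y(K)}\in[0,\infty].
\]
Our first result is stated informally below. The full statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro1}
Let $\|f\|_\infty\le A$, $m=\lceil A^\mu\rceil$ with $\mu>1$, and $\sigma=A^{-s}$ with $s>0$. Define
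\begin{equation}\label{eq:sstar}
s^\star=\sup_{Y\ne\{\one\}}\big[\kappa_Y-\gamma\,(d-\dim Y)\big],\qquad
\gamma=\begin{cases}0&\text{for arbitrary noise with }|\eta_i|\le\sigma,\\ \mu/2&\text{for i.i.d. }\mathcal N(0,\sigma^2)\text{ noise.}\end{cases}
\end{equation}
Let $A$ be large. If $s>s^\star$, a polynomial time algorithm unwraps the samples exactly outside a thin boundary layer. If $s<s^\star$, every estimator has worst case error of order $A$.
\end{theorem}

So the transition is as abrupt as it can be. On one side folding loses nothing, and on the other no method improves on the estimate $0$ by more than a constant factor. The set $Y=\T_d$ contributes the \emph{volume exponent}
\begin{equation}\label{eq:s0}
s_0=\frac{|\Omega|}{(2\pi)^d-|\Omega|},
\end{equation}
which is what a count of bits would predict. The other sets contribute arithmetic obstructions such as \eqref{eq:example}. A restriction on the length of the record is needed: if $0$ is interior to $\Omega$, then recovery fails for all $s$ when $\mu<1$ (Remark~\ref{rem:mu}).

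\subsection{Low-pass functions and general sampling designs}
For the cube $\Omega=[-\pi/\rho,\pi/\rho]^d$ with $\rho>1$, the answer is expressed through
\begin{equation}\label{eq:theta}
\theta(\rho)=\max_{N\ge2}\theta_N,\qquad \theta_N=\frac{2\,\#\{1\le j\le N/(2\rho):\gcd(j,N)=1\}}{\varphi(N)} .
\end{equation}
The following summarizes Corollary~\ref{cor:lowpass} and Theorems~\ref{thm:const} and~\ref{thm:design}.

\begin{theorem}\label{thm:intro2}
Let $\Omega=[-\pi/\rho,\pi/\rho]^d$. On the uniform grid, $s^\star<\infty$ if and only if $\rho>3$.
\begin{enumerate}
\item For bounded noise and $\rho>3$, the critical noise level is $\asymp A^{-\kappa(\rho)}$, where $\kappa(\rho)=\theta(\rho)/(1-\theta(\rho))$. As $\rho\to\infty$ we have $\kappa(\rho)\sim e^{\gamma_E}(\log\log\rho)/\rho$, with $\gamma_E$ Euler's constant.
\item For Gaussian noise and $\rho>6$, we have $s^\star=1/(\rho^d-1)$.
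\item For every $\rho>1$ and both types of noise, $o(n)$ additional off-grid samples allow exact unwrapping whenever $s>1/(\rho^d-1)$. If $s<1/(\rho^d-1)$, no design with $(1+o(1))n$ points allows recovery with error $A^{o(1)}\sigma$.
\end{enumerate}
\end{theorem}

By \eqref{eq:hod}, differences need an oversampling factor exponential in $1/s$, while the true requirement is nearly linear in $1/s$. For example, take $d=1$ and $s$ just above $1/5$. Then \eqref{eq:hod} asks for $\rho\approx100$. Any $\rho>15$ suffices for bounded noise, and any $\rho>6$ for Gaussian noise.

\paragraph{Scope of the results.} All statements are for large $A$, with $\Omega,s,\mu$ fixed. The algorithm is built from finitely many integer polynomials that do not depend on $A$. We prove that these exist but do not bound their size. The case $s=s^\star$ is treated only in part 1 of Theorem~\ref{thm:intro2}.

\subsection{Notation and outline of paper}
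\paragraph{Notation.} We write $[m]=\{1,\dots,m\}$, $\iota=\sqrt{-1}$, $\one=(1,\dots,1)\in\T_d$ and $z^v=\prod_jz_j^{v_j}$ for $v\in\Z^d$. Euler's function is $\varphi$, and $\Phi_N$ is the $N$th cyclotomic polynomial. A \emph{filter} is a Laurent polynomial $P=\sum_vp_vZ^v$ in $Z=(Z_1,\dots,Z_d)$ with real coefficients. It is a function on $\T_d$, and it acts on arrays by $(Pu)_i=\sum_vp_vu_{i+v}$. Its degree is the largest $\|v\|_\infty$ with $p_v\neq0$, and $\|P\|_1,\|P\|_2$ are the norms of its coefficient vector. An \emph{integer filter} has integer coefficients. We denote by $|P|^2$ the filter $P(Z)P(Z^{-1})$. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, never depend on $A$ or $f$.

\paragraph{Outline of paper.} Section~\ref{sec:grid} proves the threshold on the grid. Section~\ref{sec:lowpass} evaluates it for low-pass functions, and Section~\ref{sec:design} treats general designs. Section~\ref{sec:disc} discusses earlier work and open questions. Three elementary facts are proved in the appendix.

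\section{Unwrapping via cascades of integer filters}\label{sec:grid}
\subsection{Problem setup}
Let $\Omega\neq\emptyset$ and $K$ be as above, and let $A$ be a large integer. The class $\B(\Omega,A)$ consists of the continuous $f:\R^d\to\R$ with $\|f\|_\infty\le A$ whose distributional Fourier transform is supported in $\Omega$. Fix $s>0$ and $\mu>1$, and put $\sigma=A^{-s}$, $m=\lceil A^\mu\rceil$. We observe \eqref{eq:model} under one of two noise models.
\begin{itemize}
\item[(B)] The $\eta_i$ are arbitrary with $|\eta_i|\le\sigma$. Here $\gamma=0$.
\item[(G)] The $\eta_i$ are i.i.d. $\mathcal N(0,\sigma^2)$. Here $\gamma=\mu/2$.
\end{itemize}
With the quotients $q_i=\lfloor f(i)+\eta_i\rfloor$ we have $y=f+\eta-q$. The error is measured on the inner cube $\X=\Z^d\cap[m/\log m,\,m-m/\log m]^d$, by
\[
\err(\tilde f,f)=\min_{q^\star\in\Z}\ \max_{i\in\X}|\tilde f(i)+q^\star-f(i)| .
\]
Writing $\osc h=\max_{\X}h-\min_{\X}h$, we have for any $\tilde f$
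\begin{equation}\label{eq:osc}
\osc(f-f')\le2\err(\tilde f,f)+2\err(\tilde f,f').
\end{equation}
We will use the following three facts.

\begin{fact}\label{fact:power}
Let $F$ be a filter, $\lambda>\max_K|F|$ and $\lambda'>\max_{\T_d}|F|$. Then $\|F^af\|_\infty\lesssim\lambda^aA$ and $\|F^a\|_1\lesssim(\lambda')^a$, uniformly in $a\ge1$ and $f\in\B(\Omega,A)$.
\end{fact}

\begin{fact}\label{fact:sampling}
There is a real Schwartz function $\phi$ such that $f(x)=\sum_{i\in\Z^d}f(i)\phi(x-i)$ for all bounded continuous $f$ with spectrum in $\Omega\cup\{0\}$. In particular $\|f\|_\infty\le C_\Omega\sup_{i\in\Z^d}|f(i)|$.
\end{fact}

A monomial change of variables maps any closed connected subgroup of dimension $r$ to $\{\one\}\times\T_r$, and it preserves integer filters. It brings the set \eqref{eq:Y} to the \emph{normal form}
\[
Y=O\times\T_r,\qquad O=\{\zeta^j:\gcd(j,N)=1\},
\]
where $\zeta\in\T_{d-r}$ has order $N$. The coordinates of $\zeta$ generate the group of $N$th roots of unity. Hence some monomial $Z_0$ in the first $d-r$ variables maps $O$ bijectively to the primitive $N$th roots of unity. The lattice $\Lambda_Y=\{v\in\Z^d:z^v=1\text{ on }Y\}$ has rank $d-r$.

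\begin{fact}\label{fact:cyclo}
Let $Y$ be as in \eqref{eq:Y}.
\begin{enumerate}
\item[(a)] An integer filter that vanishes on $\zeta H$ vanishes on $Y$. If a product of integer filters vanishes on $Y$, then so does one of the factors.
\item[(b)] $Y$ is the set of common zeros in $\T_d$ of some integer filters.
\item[(c)] $\varphi(N)\int P\,d\nu_Y\in\Z$ for every integer filter $P$.
\end{enumerate}
\end{fact}

The plan is to study all integer filters $P$ for which $Pq$ can be computed from the data. They form an ideal, whose zero set $V\subseteq\T_d$ consists of the frequencies at which $q$ remains unknown. We show that $V$ is a finite union of cyclotomic sets, and then that a set with small $\kappa_Y$ cannot occur in this union.

\subsection{Decoding integer filters by rounding}
We work with families of filters indexed by all large $A$. A family is \emph{short} if its coefficients are rational and computable in time polynomial in $A$, and its degree is $O(A^{\mu'})$ for some $\mu'<\mu$. Short families form a ring. A short family $E$ is \emph{negligible} if for large $A$
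\begin{equation}\label{eq:negl}
\sup_{f\in\B(\Omega,A)}\|Ef\|_\infty\le\frac14\qquad\text{and}\qquad
\begin{cases}\sigma\|E\|_1<1/4&\text{in model (B)},\\ \sigma\|E\|_2\le1/\log A&\text{in model (G)}.\end{cases}
\end{equation}
In particular, it is enough that $\|E\|_1\le1/(4A)$.

A \emph{cascade} is a list $D_1,\dots,D_J$ of short families of integer filters, with $J$ independent of $A$, such that
\begin{equation}\label{eq:cascade}
D_\ell=E_\ell+\sum_{j<\ell}R_{\ell j}D_j,\qquad E_\ell\text{ negligible},\quad R_{\ell j}\text{ short}.
\end{equation}
A family is \emph{decodable} if it occurs in some cascade. Cascades can be concatenated. Hence a short integer family is decodable as soon as it differs from a negligible family by a combination of decodable families with short coefficients. Algorithm~\ref{algo} shows how a cascade is used. Its last step is the sequential procedure of \cite{FT}.

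\begin{algorithm}[ht]
\caption{Unwrapping modulo samples with a cascade}\label{algo}
\begin{algorithmic}[1]
\State \textbf{Input:} samples $y$; a cascade \eqref{eq:cascade} that contains $1-Z_1,\dots,1-Z_d$.
\For{$\ell=1,\dots,J$}
\State $u_\ell=\operatorname{round}\big(\sum_{j<\ell}R_{\ell j}u_j-E_\ell y\big)$, at the grid points where this is defined.
\EndFor
\State Set $\tilde q=0$ at a corner of $\X$. Extend $\tilde q$ to $\X$ by summing the decoded first differences along coordinate lines.
\State \textbf{Output:} $\tilde f=y+\tilde q$ on $\X$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
For any cascade there is $\mu'<\mu$ such that each entry of $u_\ell$ uses only the samples within distance $O(A^{\mu'})$. For large $A$ we have $u_\ell=D_\ell q$ for all $\ell$, wherever $u_\ell$ is defined. This holds always in model (B), and with probability at least $1-n^{-2}$ in model (G).
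\end{lemma}
\begin{proof}
The first claim holds because the filters are short. Since $q=f+\eta-y$,
\[
D_\ell q=\sum_{j<\ell}R_{\ell j}D_jq-E_\ell y+E_\ell(f+\eta),
\]
and the left side is an integer array. By induction it suffices that the entries of $E_\ell(f+\eta)$ are smaller than $1/2$ in absolute value. In model (B) this follows from \eqref{eq:negl}. In model (G) each entry violates it with probability at most $2\exp(-\log^2A/32)$, and there are at most $Jn=A^{O(1)}$ entries.
\end{proof}

Let $\I$ be the set of integer filters that are decodable as constant families. It is an ideal of $\Z[Z_1^{\pm1},\dots,Z_d^{\pm1}]$, so by Hilbert's basis theorem it has finitely many generators $Q_j$. Put
\[
Q=\sum_j|Q_j|^2\in\I,\qquad V=\{z\in\T_d:Q(z)=0\}.
\]
Every member of $\I$ vanishes on $V$. At this point we do not exclude $Q=0$. Throughout, $b=d+4$. The next lemma replaces a growing power of a filter by a fixed one.

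\begin{lemma}\label{lem:root}
Let $P$ be an integer filter. If $P^a$ is decodable for some $1\le a=O(\log A)$, then $|P|^{2b}\in\I$. In particular $P$ vanishes on $V$.
\end{lemma}
\begin{proof}
Take a positive integer $L\ge\max_{\T_d}|P|^2$. Put $U=|P|^2/L$, $T=\lceil\sqrt A\rceil$ and
\[
E=|P|^{2b}\Big[1-\big(1-(1-U)^T\big)^a\Big].
\]
As $U$ divides $1-(1-U)^T$, the filter $|P|^{2b}-E$ is a short multiple of $P^a$. On $\T_d$ we have $0\le U\le1$, and so
\[
0\le E\le L^bU^b\,a\,e^{-TU}\le a\,(Lb/T)^b .
\]
Since $E$ has $O((aT)^d)$ coefficients, the Cauchy--Schwarz inequality and Parseval's identity give $\|E\|_1\lesssim(aT)^{d/2}aT^{-b}=o(1/A)$. Thus $E$ is negligible.
\end{proof}

Because $Qq$ is known, only the values of a filter on $V$ matter for decoding it.

\begin{lemma}\label{lem:local}
Let $P$ be an integer filter, $t\ge1$ an integer and $s'>0$. Suppose that
\begin{equation}\label{eq:small}
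|P|<2^{-t}\ \text{ on }V\cap K,\qquad |P|<2^{s't}\ \text{ on }V,
\end{equation}
and let $a=\lceil(\log_2A)/t\rceil$. Then there are a fixed rational filter $F$ and $c>0$ such that $P^a-F^a$ is a short multiple of $Q$, and
\begin{equation}\label{eq:F}
\|F^af\|_\infty\lesssim A^{-c}\quad\text{for }f\in\B(\Omega,A),\qquad \|F^a\|_1\lesssim A^{s'-c}.
\end{equation}
\end{lemma}
\begin{proof}
Take an integer $L>\max_{\T_d} Q$ and let $F=P(1-Q/L)^l$. As $l\to\infty$, the function $|F|$ decreases pointwise to $|P|$ on $V$ and to $0$ off $V$. By \eqref{eq:small}, the compact sets $\{z\in K:|F(z)|\ge2^{-t}\}$ and $\{z\in\T_d:|F(z)|\ge2^{s't}\}$ decrease to the empty set. So both are empty for some $l$, and Fact~\ref{fact:power} gives \eqref{eq:F}. Finally $Q$ divides $P-F$.
\end{proof}

We also need moving averages. For $v\in\Z^d$ and an integer $T\ge1$, let
\[
\Sigma_v=\frac1T\sum_{h=0}^{T-1}Z^{hv},\qquad
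\Psi_v=1-(1-\Sigma_v)^{2b}=\Sigma_v\sum_{h=0}^{2b-1}(1-\Sigma_v)^h .
\]
Then
\begin{equation}\label{eq:psi}
(1-Z^v)^{2b}\text{ divides }1-\Psi_v,\qquad \|\Psi_v/\Sigma_v\|_1\le4^b .
\end{equation}

\begin{corollary}\label{cor:null}
\emph{(a)} If an integer filter $P$ satisfies $|P|<1/2$ on $V$, then $|P|^{2b}\in\I$ and $P=0$ on $V$.
\emph{(b)} If $z^v=1$ on $V$, then $1-Z^v\in\I$.
\end{corollary}
\begin{proof}
(a) Apply Lemma~\ref{lem:local} with $t=1$ and $s'=s$. By \eqref{eq:F} and $\|\cdot\|_2\le\|\cdot\|_1$, the family $F^a$ is negligible. Hence $P^a$ is decodable, and Lemma~\ref{lem:root} applies.

(b) By (a) we have $|1-Z^v|^{2b}\in\I$. This filter equals $(1-Z^v)^{2b}$ up to a sign and a monomial factor. Take $T=8\cdot4^bA$ and $E=(1-Z^v)\Psi_v$, which is short because $\mu>1$. Since $\|(1-Z^v)\Sigma_v\|_1\le2/T$, \eqref{eq:psi} shows that $\|E\|_1\le1/(4A)$ and that $1-Z^v-E$ is a short multiple of $(1-Z^v)^{2b}$.
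\end{proof}

\subsection{Structure of the undecoded frequencies}
Corollary~\ref{cor:null}(a) is a strong restriction on $V$. We exploit it by an argument adapted from Kari and Szabados \cite{KS}.

\begin{lemma}\label{lem:structure}
$V$ is a finite union of cyclotomic sets.
\end{lemma}
\begin{proof}
If $Q=0$ then $V=\T_d$, so let $Q=\sum_vc_vZ^v\ne0$. For a prime $p>2\|Q\|_1$, the filter
\[
P=\big(Q(Z_1^p,\dots,Z_d^p)-Q(Z)^p\big)/p
\]
has integer coefficients, and $|P|\le\|Q\|_1/p<1/2$ on $V$. By Corollary~\ref{cor:null}(a) it vanishes on $V$. Thus $z\in V$ implies $z^p\in V$.

Let $M=(2\|Q\|_1)!$ and fix $z\in V$. All prime factors of $1+jM$ exceed $2\|Q\|_1$, and therefore
\[
0=Q(z^{1+jM})=\sum_vc_vz^v\,(z^{Mv})^j\qquad\text{for all }j\ge0 .
\]
Partition the support of $Q$ according to the value of $z^{Mv}$. Vandermonde matrices with distinct nodes are invertible, so the sum of $c_vz^v$ over each class is zero. Let $G$ be the closed subgroup of all $w\in\T_d$ for which $v\mapsto w^v$ is constant on each class, and let $H$ be its identity component. Then $zG\subseteq V$ and $z^M\in G$. Hence $zH\subseteq V$, and the order of $zH$ in $\T_d/H$ divides $M[G:H]$.

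There are finitely many partitions, and each torus $\T_d/H$ has finitely many elements of any given order. So $V$ is a finite union of cosets of finite order. By Fact~\ref{fact:cyclo}(a), it contains the cyclotomic set determined by each of them.
\end{proof}

To rule out a given cyclotomic set we need an integer filter of prescribed size on it. The next lemma is a weighted version of the theorem of Hilbert and Fekete on small integer polynomials \cite{Hilbert,Fekete}. It will also give the lower bound.

\begin{lemma}\label{lem:mink}
Let $Y$ be a cyclotomic set. Let $g:Y\to\R$ be continuous, with $g(\bar z)=g(z)$ and $\int g\,d\nu_Y>0$. Then there are an integer $t\ge1$ and an integer filter $P$, not identically zero on $Y$, such that $|P|<2^{tg}$ on $Y$.
\end{lemma}
\begin{proof}
Take $Y=O\times\T_r$ in normal form, and call the last $r$ variables $X$. By the Stone--Weierstrass theorem and symmetrization, there is a filter $W$, real on $\T_d$, with
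\[
W\ge2^{-g}\text{ on }Y,\qquad \delta:=-\int\log_2W\,d\nu_Y>0 .
\]
For a large integer $t$ put $D=t^2$ and $D'=D+2t\deg W$, and let $\Gamma=O\times\{x\in\T_1:x^{D'}=1\}^r$. Consider the functions $u:\Gamma\to\mathbb{C}$ with $u(\bar z)=\overline{u(z)}$, normed by $\|u\|^2=|\Gamma|^{-1}\sum_\Gamma|u|^2$. They form a real Euclidean space of dimension $|\Gamma|$. On it, multiplication by $W^t$ is a symmetric operator with eigenvalues $W(z)^t$, $z\in\Gamma$.

The $k=\varphi(N)D^r$ monomials $Z_0^jX^v$, with $0\le j<\varphi(N)$ and $v\in\{0,\dots,D-1\}^r$, are linearly independent unit vectors in this space. They generate a lattice of covolume at most $1$. After multiplication by $W^t$, the covolume is at most the product of the $k$ largest eigenvalues. As $t\to\infty$ we have $k/|\Gamma|\to1$, and $\Gamma$ equidistributes in $Y$. Since $\log W$ is continuous on $Y$, this product is $2^{-kt(\delta+o(1))}$. Minkowski's first theorem now gives a nonzero integer combination $P$ of the monomials with
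\[
\|PW^t\|\le\sqrt k\;2^{-t(\delta+o(1))}.
\]
On each component of $Y$, the function $PW^t$ is a trigonometric polynomial whose exponents lie in a cube with $D'$ points per side. The Cauchy--Schwarz inequality and the discrete Parseval identity give $\max_Y|PW^t|\le|\Gamma|^{1/2}\|PW^t\|$. As $k\le|\Gamma|=O(t^{2r})$, this is less than $1$ for large $t$. Then $|P|<W^{-t}\le2^{tg}$ on $Y$.
\end{proof}

\begin{lemma}\label{lem:elim}
Write $V$ as a finite union of cyclotomic sets, none of which contains another. Then each set $Y$ in this union satisfies $\kappa_Y\ge s+\gamma(d-\dim Y)$.
\end{lemma}
\begin{proof}
Let $r=\dim Y$, and suppose that $\kappa_Y<s'<s+\gamma(d-r)$ for some $s'$. Then $s'(1-\nu_Y(K))-\nu_Y(K)>0$. As $K$ is closed, the function
\[
g(z)=\min\{s',\,-1+\tau\dist(z,K)\}
\]
has positive mean on $Y$ when $\tau$ is large. Let $P_0,t_0$ be given by Lemma~\ref{lem:mink}. By Fact~\ref{fact:cyclo}(a) and (b), there is an integer filter $R$ that vanishes on the other sets of the union but not identically on $Y$. Put $P=|RP_0^l|^2$ and $t=2lt_0$. Since $\max_Y|P_0|2^{-t_0g}<1$, condition \eqref{eq:small} holds for large $l$. Also, $P$ is not identically zero on $Y$.

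Take $a$ and $F$ from Lemma~\ref{lem:local}. We show that $P^a$ is decodable, which contradicts Lemma~\ref{lem:root}. In model (B), or if $r=d$, we have $s'<s$. Then $F^a$ is negligible and we are done.

In model (G) with $r<d$ we average the noise along a basis $v_1,\dots,v_{d-r}$ of $\Lambda_Y$. Each filter $P(1-Z^{v_j})$ vanishes on $V$. As $P(Z^{-1})=P(Z)$, Corollary~\ref{cor:null}(a) gives
\begin{equation}\label{eq:inI}
P^{2b}(1-Z^{v_j})^{2b}\in\I .
\end{equation}
Choose a rational $\mu'\in(0,\mu)$ with $s'<s+\mu'(d-r)/2$. Let $T=\lceil A^{\mu'}\rceil$, $\Psi=\prod_j\Psi_{v_j}$ and $E=F^a\Psi$. Then
\[
P^a-E=(P^a-F^a)\Psi+\sum_jP^a(1-\Psi_{v_j})\prod_{j'<j}\Psi_{v_{j'}} .
\]
Since $a\geq 2b$ for large $A$, \eqref{eq:psi} and \eqref{eq:inI} show that this is a combination of members of $\I$ with short coefficients. The $v_j$ are linearly independent, so $\|\prod_j\Sigma_{v_j}\|_2=T^{-(d-r)/2}$. Hence \eqref{eq:F} and \eqref{eq:psi} yield
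\[
\|Ef\|_\infty\lesssim A^{-c},\qquad \sigma\|E\|_2\lesssim A^{-s+s'-\mu'(d-r)/2}.
\]
The last exponent is negative, so $E$ is negligible.
\end{proof}

\subsection{Functions whose samples are nearly integers}
For the converse we generalize \eqref{eq:example}, using Lemma~\ref{lem:mink} with the sign of the weight reversed.

\begin{lemma}\label{lem:alias}
Let $Y\ne\{\one\}$ be a cyclotomic set of dimension $r$, and let $0<s'<\kappa_Y$. For large $A$ there are $f_1\in\B(\Omega,A)$ and an array $\epsilon$ such that $f_1(i)+\epsilon_i\in\Z$ for all $i$, and
\[
\osc f_1\gtrsim A,\qquad \|\epsilon\|_\infty\lesssim A^{-s'}\log^dA,\qquad
\Big(\sum_{i\in[m]^d}\epsilon_i^2\Big)^{1/2}\lesssim m^{(d-r)/2}A^{-s'}\log^dA .
\]
\end{lemma}
\begin{proof}
The preimage of $Y$ in $\R^d$ is a locally finite union of parallel affine subspaces, each of which meets $\Omega$ in finitely many convex sets. So the boundary of $K\cap Y$ in $Y$ is $\nu_Y$-null. Since $\nu_Y(K)-s'(1-\nu_Y(K))>0$, the function
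\[
g(z)=\min\{1,\,-s'+\tau\dist(z,Y\setminus K)\}
\]
has positive mean for large $\tau$. (If $Y\subseteq K$ we take $g=1$.) Let $P,t$ be given by Lemma~\ref{lem:mink}, and put $\beta=\max_Y|P|<2^t$. For $z\in K$ let $\xi(z)$ be its preimage in $\Omega$. For an integer $a\ge1$ define
\[
k_i=\varphi(N)\int_YP(z)^az^i\,d\nu_Y,\qquad h(x)=\varphi(N)\int_{Y\cap K}P(z)^ae^{\iota\xi(z)\cdot x}\,d\nu_Y .
\]
The array $k$ is integer valued by Fact~\ref{fact:cyclo}(c), and $h$ is real with spectrum in $\Omega$. For every $a$ we have $k\neq0$ and $\|k\|_\infty\le\varphi(N)\beta^a$, so $\beta\ge1$. Replacing $(P,t)$ by $(2P^j,jt)$ with $j$ large, we may assume that $\beta\ge2$.

Let $G$ be the group generated by $Y$. Its dual group is $\Z^d/\Lambda_Y$. The arrays $k$ and $k-h$ are $\Lambda_Y$-periodic. Up to the sign of $i$, they are the Fourier coefficients on $G$ of $NP^a1_Y$ and $NP^a1_{Y\setminus K}$. On $Y\setminus K$ we have $|P|<2^{-s't}<\beta^{-s'}$, and each class modulo $\Lambda_Y$ has at most $m^{d-r}$ points in $[m]^d$. With Parseval's identity this gives
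\begin{equation}\label{eq:kh}
\sup_i|k_i-h(i)|\le N\beta^{-s'a},\qquad \sum_{i\in[m]^d}|k_i-h(i)|^2\le N^2m^{d-r}\beta^{-2s'a}.
\end{equation}

Next, $1_Y$ is a trigonometric polynomial on $G$, because it is a function on the finite group $G/H$. So $k$ is supported in $\Lambda_Y+[-Ca,Ca]^d$ for some constant $C$, and Fourier inversion gives $\beta^a\lesssim a^d\|k\|_\infty$. Take $i$ of norm $O(a)$ with $|k_i|=\|k\|_\infty$. If $r\ge1$, then $\Lambda_Y$ has rank less than $d$, and $k_{i'}=0$ for some $i'$ of norm $O(a)$. If $r=0$, then $\one\notin Y$, so $k$ is periodic with mean zero, and $k_ik_{i'}\le0$ for some bounded $i'$. In both cases $|k_i-k_{i'}|\ge\|k\|_\infty$.

Finally put $A'=A/(2C_\Omega)$. Let $a$ be maximal with $\varphi(N)\beta^a\le A'$, and let $l=\lfloor A'/\|k\|_\infty\rfloor$. Then $\beta^a\asymp A$, $1\le l\lesssim\log^dA$, and $A'/2\le l\|k\|_\infty\le A'$. Let $f_1$ and $\epsilon$ be the translates of $lh$ and $l(k-h)$ to a central point of $[m]^d$. By \eqref{eq:kh} and Fact~\ref{fact:sampling} we have $\|f_1\|_\infty\le A$, and the three stated bounds follow.
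\end{proof}

\subsection{Main result: Putting it together}
\begin{theorem}[Main result]\label{thm:main}
Fix $\Omega$, $s>0$, $\mu>1$ and one of the models (B), (G). Let $s^\star$ be given by \eqref{eq:sstar}, and let $A$ be large enough.
\begin{enumerate}
\item[(i)] If $s>s^\star$, there is a cascade such that for every $f\in\B(\Omega,A)$, the output of Algorithm~\ref{algo} satisfies
\[
\tilde f(i)+q^\star=f(i)+\eta_i\qquad\text{for all }i\in\X
\]
with some $q^\star\in\Z$. This holds always in model (B), and with probability at least $1-1/n$ in model (G). The filters can be computed in time polynomial in $n$. Given the filters, the algorithm uses $O(n\log n)$ arithmetic operations.
\item[(ii)] If $s<s^\star$, there is $c>0$ with the following property. For every estimator $\tilde f$ there is $f\in\B(\Omega,A)$, and in model (B) an admissible noise, such that $\err(\tilde f,f)\ge cA$ with probability at least $1/3$.
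\end{enumerate}
\end{theorem}
\begin{proof}
(i) Lemmas~\ref{lem:structure} and~\ref{lem:elim} give $V\subseteq\{\one\}$. By Corollary~\ref{cor:null}(b), the filters $1-Z_1,\dots,1-Z_d$ are decodable, so one cascade contains them all. Since $A^{\mu'}=o(m/\log m)$, Lemma~\ref{lem:round} shows that the algorithm finds all first differences of $q$ on $\X$. Thus $\tilde q=q-q^\star$, where $q^\star$ is the value of $q$ at the chosen corner. The algorithm performs a bounded number of convolutions, each of which can be done by the fast Fourier transform.

(ii) Choose $Y\neq\{\one\}$ and $s'$ with $s+\gamma(d-\dim Y)<s'<\kappa_Y$. Take $f_1,\epsilon$ from Lemma~\ref{lem:alias}. The data are $\eta\bmod1$ under $f=0$, and $(\eta-\epsilon)\bmod1$ under $f=f_1$. In model (B) we have $\|\epsilon\|_\infty\le\sigma$, so both functions can produce the data $y=0$. In model (G), the total variation distance between the two laws is at most $(\sum_{i\in[m]^d}\epsilon_i^2)^{1/2}/(2\sigma)=o(1)$. By \eqref{eq:osc}, no estimate has error below $(\osc f_1)/4$ for both functions.
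\end{proof}

\begin{remark}\label{rem:mu}
Suppose that $0$ is interior to $\Omega$ and $0<\mu<1$. Then the conclusion of (ii) holds for every $s$. To see this, take $w\in C_c^\infty(\R)$ with $w=1$ on $[0,1]$. Let $h(x)=l\,x_1w(x_1/m)$, where $l=\lfloor cA/m\rfloor$ and $c$ is small. This function is integer valued on $[m]^d$, and $\osc h\asymp A$. Convolve it in $x_1$ with a real Schwartz function whose Fourier transform has small support and equals $1$ near $0$. The result lies in $\B(\Omega,A)$. By Taylor's formula it differs from $h$ by $O(Am^{-j})$ for every $j$, so it can play the role of $f_1$.
\end{remark}

\subsection{Estimating the function $f$}
After unwrapping we hold ordinary noisy samples, and $f$ can be estimated by interpolation.

\begin{corollary}
Suppose that the identity in Theorem~\ref{thm:main}(i) holds, and let $\hat f(x)=\sum_{i\in\X}\tilde f(i)\phi(x-i)$. Then
\[
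|\hat f(x)+q^\star-f(x)|\lesssim\sigma+\max_i|\eta_i|\qquad\text{for }x\in[2m/\log m,\ m-2m/\log m]^d .
\]
The bound is $O(\sigma)$ in model (B), and $O(\sigma\sqrt{\log n})$ with high probability in model (G).
\end{corollary}
\begin{proof}
Apply Fact~\ref{fact:sampling} to $f-q^\star$, noting that $|q^\star|\le A+1+\max_i|\eta_i|$. The noise contributes $O(\max_i|\eta_i|)$. The omitted terms carry total weight $\sum_{i\notin\X}|\phi(x-i)|=O(A^{-j})$ for every $j$.
\end{proof}

\section{Unwrapping low-pass functions}\label{sec:lowpass}
In this section $\Omega=[-\pi/\rho,\pi/\rho]^d$ with $\rho>1$. The number $\theta_N$ in \eqref{eq:theta} is the fraction of the primitive $N$th roots of unity whose argument lies in $[-\pi/\rho,\pi/\rho]$. Recall that $\kappa(\rho)=\theta(\rho)/(1-\theta(\rho))$.

\subsection{The critical exponents}
\begin{corollary}\label{cor:lowpass}
The maximum in \eqref{eq:theta} is attained and exceeds $1/\rho$. In both models, $s^\star=\infty$ if and only if $\rho\le3$. In model (B) we have $s^\star=\kappa(\rho)$, and $\kappa(\rho)\sim e^{\gamma_E}(\log\log\rho)/\rho$ as $\rho\to\infty$. The first values are as follows.
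\[
\begin{array}{l|ccccc}
\rho&(1,3]&(3,6]&(6,9]&(9,15]&(15,21]\\ \hline
\text{a maximizing }N&6&12&18&30&42\\
\theta(\rho)&1&1/2&1/3&1/4&1/6\\
\kappa(\rho)&\infty&1&1/2&1/3&1/5
\end{array}
\]
In model (G) we have $s^\star=1/(\rho^d-1)$ whenever $\mu\ge2\kappa(\rho)$. This covers all $\mu>1$ if $\rho>6$, and all $\mu\ge2$ if $\rho>3$.
\end{corollary}
\begin{proof}
Let $\omega(N)$ be the number of distinct prime factors of $N$. Inclusion--exclusion gives
\begin{equation}\label{eq:sieve}
|\theta_N-1/\rho|\le2^{\omega(N)}/\varphi(N)=O(N^{-1/2}).
\end{equation}
If $\rho\le3$ then $\theta_6=1$. If $\rho>3$, let $N$ be the least multiple of $6$ with $N\ge2\rho$. Then $N<4\rho$, and $\theta_N\ge2/\varphi(N)\ge6/N>1.5/\rho$. By \eqref{eq:sieve}, the maximum is therefore attained and exceeds $1/\rho$. For $\rho>3$ it is less than $1$. Otherwise $|1-\zeta|<1$ for all primitive $N$th roots $\zeta$, with some $N\geq 2$, whereas $\prod_\zeta(1-\zeta)=\Phi_N(1)$ is a nonzero integer.

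Let $Y\neq\{\one\}$. Some coordinate is not identically $1$ on $Y$. Under $\nu_Y$ it is uniform either on the circle or on the primitive $N$th roots of unity for some $N\ge2$. Hence $\nu_Y(K)\le\theta(\rho)$. Equality holds for the set generated by $(\zeta,1,\dots,1)$, with $\zeta$ of a maximizing order. This identifies $s^\star$ in model (B), and shows in both models when $s^\star$ is finite. In model (G), the set $\T_d$ contributes $1/(\rho^d-1)$, and every other set contributes at most $\kappa(\rho)-\mu/2$.

For the asymptotics we use the classical estimates \cite[Theorems 328 and 429]{HW}
\[
\limsup_{N\to\infty}\frac{N}{\varphi(N)\log\log N}=e^{\gamma_E},\qquad \prod_{p\le x}(1-1/p)^{-1}\sim e^{\gamma_E}\log x .
\]
For $N\le\rho^2$ we get $\theta_N\le N/(\rho\varphi(N))\le(e^{\gamma_E}+o(1))(\log\log\rho)/\rho$. For $N>\rho^2$, \eqref{eq:sieve} gives $\theta_N=O(1/\rho)$. Conversely, let $M$ be the product of the primes up to $\frac14\log\rho$. Then $M\le\sqrt\rho$ by the bound $\prod_{p\le x}p\le4^x$. The least multiple $N\ge2\rho$ of $M$ satisfies $N\sim2\rho$, and
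\[
\theta_N\ge\frac2N\cdot\frac M{\varphi(M)}\sim e^{\gamma_E}\frac{\log\log\rho}{\rho}.
\]

In the table, the listed $N$ attain the listed values. On each of the last four intervals, the value of $\theta$ exceeds $1/\rho$ by at least $1/10$. By \eqref{eq:sieve}, only an $N$ with $\varphi(N)<10\cdot2^{\omega(N)}$ could do better. All such $N$ are below $700$, and a direct count shows that none does.
\end{proof}

\subsection{The critical level of bounded noise}
For bounded noise we can locate the threshold up to a constant factor.

\begin{theorem}\label{thm:const}
Let $\rho>3$, $\kappa=\kappa(\rho)$ and $\mu>1$. There are $c_1,c_2>0$ such that in model (B), the conclusion of Theorem~\ref{thm:main}(i) holds for $\sigma\le c_1A^{-\kappa}$, and the conclusion of Theorem~\ref{thm:main}(ii) holds for $\sigma\ge c_2A^{-\kappa}$.
\end{theorem}
\begin{proof}
We may take $d=1$. Indeed, first differences can be decoded one coordinate line at a time, and a function of $x_1$ alone suffices for the lower bound. We use Minkowski's convex body theorem in the following form. For each $N\ge2$ there is $C_N$ such that if $\alpha^{\theta_N}\beta^{1-\theta_N}\ge C_N$, then some nonzero integer polynomial $P_N$ of degree less than $\varphi(N)$ satisfies
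\begin{equation}\label{eq:box}
|P_N|\le\alpha\ \text{ at the primitive $N$th roots in }K,\qquad |P_N|\le\beta\ \text{ at the others}.
\end{equation}
Since $\Phi_N$ is irreducible, $P_N$ vanishes at none of these roots.

For the lower bound take a maximizing $N$, $\alpha=A/\varphi(N)$ and $\beta=CA^{-\kappa}$ with $C$ large. Let $\zeta$ run over the primitive $N$th roots. The product of the $P_N(\zeta)$ is a nonzero integer, so $\max_\zeta|P_N(\zeta)|\gtrsim A$. Hence $k_i=\sum_\zeta P_N(\zeta)\zeta^i$ is a periodic integer sequence with mean zero and $\|k\|_\infty\gtrsim A$. The terms with $\zeta\in K$ are the samples of a function $f_1\in\B(\Omega,A)$, and the other terms sum to $O(A^{-\kappa})$. We conclude as in Theorem~\ref{thm:main}(ii).

For the upper bound, apply Section~\ref{sec:grid} with some $s\in(1/(\rho-1),\kappa)$. The resulting cascades remain valid at the smaller noise level $c_1A^{-\kappa}$. By Lemmas~\ref{lem:structure} and~\ref{lem:elim}, $V$ is a finite set of roots of unity. By Corollary~\ref{cor:null}(b), $1-Z^M$ is then decodable for some $M\ge2$.

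For each divisor $N\ge2$ of $M$, take $P_N$ as in \eqref{eq:box} with $\alpha=\varepsilon/A$ and $\beta=C_\varepsilon A^\kappa$. This is possible since $\theta_N\le\theta(\rho)$, and $P_N$ can be found by a search in fixed dimension. Put $P=\sum_NP_N\,(Z^M-1)/\Phi_N$. Among the $M$th roots of unity, $P$ vanishes only at $1$. It is $O(\varepsilon/A)$ at those in $K$, and $O(C_\varepsilon A^\kappa)$ at all of them. Fix an integer $l>1+\kappa$ and let
\[
\Pi_\zeta=\frac1{MA}\sum_{h=0}^{MA-1}(Z/\zeta)^h=\frac{1-Z^{MA}}{MA\,(1-Z/\zeta)},\qquad E=\sum_{\zeta^M=1}P(\zeta)\,\Pi_\zeta^{\,l}.
\]
The filter $E$ is rational by Galois invariance. It agrees with $P$ at the $M$th roots of unity, so $P-E$ is a short multiple of $1-Z^M$.

We have $\|\Pi_\zeta\|_1=1$. For $\zeta\notin K$, take a smooth $\chi$ equal to $1$ near $K$ and to $0$ near $\zeta$. As in the proof of Fact~\ref{fact:power}, $\Pi_\zeta^lf=(\Pi_\zeta\chi)^lf$, and the second formula for $\Pi_\zeta$ gives $\|\Pi_\zeta\chi\|_1\lesssim1/A$. Hence
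\[
\|Ef\|_\infty\lesssim\varepsilon+C_\varepsilon A^{1+\kappa-l},\qquad \sigma\|E\|_1\lesssim c_1C_\varepsilon .
\]
Choosing first $\varepsilon$ and then $c_1$ small makes $E$ negligible, so $P$ is decodable. Finally, $1-Z$ is the greatest common divisor of $P$ and $1-Z^M$ over $\mathbb{Q}$. It is therefore decodable by B\'ezout's identity.
\end{proof}

\section{Unwrapping with general sampling designs}\label{sec:design}
We return to a general $\Omega$, and now allow modulo samples at arbitrary points of $[0,m]^d$, with the same noise models. A few off-grid samples remove all arithmetic obstructions, and the volume exponent $s_0$ of \eqref{eq:s0} becomes the threshold.

\begin{theorem}\label{thm:design}
Let $\mu>1$ and $s>0$, and consider either noise model.
\begin{enumerate}
\item[(i)] If $s>s_0$, one can add $O(n/\log n)$ points to the grid $[m]^d$ so that the grid samples in $\X$ can be unwrapped exactly in polynomial time. In model (G) this succeeds with probability at least $1-1/n$.
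\item[(ii)] If $s<s_0$, there is $c>0$ with the following property. For every design with at most $(1+o(1))n$ points and every estimator $\tilde f$, there is $f\in\B(\Omega,A)$, and in model (B) an admissible noise, such that $\err(\tilde f,f)\ge A^c\sigma$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) As $s>\kappa_{\T_d}$, Lemma~\ref{lem:elim} shows that $Q\ne0$. The filter $Q'=(1-Z_1)Q$ is nonzero and decodable, and it annihilates constants. Solve the relation given by $Q'q$ for the term with the lexicographically largest exponent. This expresses $q_i$ through one entry of $Q'q$ and lexicographically earlier entries of $q$ within distance $2\deg Q'$. It is therefore enough to know $q$, up to one additive constant, on the shell $\mathcal S$ of grid points outside $\X$ and within this $\ell_\infty$ distance of it. When $d=1$ we keep only the left part of the shell. Then $\mathcal S$ is connected for every $d$.

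By Corollary~\ref{cor:lowpass}, there is an integer $L$ such that the critical exponent of the cube $[-\pi/L,\pi/L]^d$ is less than $s$. The spectrum of $f(\cdot/L)$ lies in this cube. Add the $O(n/\log n)$ points of $L^{-1}\Z^d$ within distance $m/(2\log m)$ of $\mathcal S$. The cascade of Theorem~\ref{thm:main}(i) for $f(\cdot/L)$ is local, by Lemma~\ref{lem:round}. So it yields the first differences of the quotients on the fine grid near $\mathcal S$. Summing them gives $q$ on $\mathcal S$ up to a constant.

(ii) Put $\theta_0=|\Omega|/(2\pi)^d$. The hypothesis says that $s<\theta_0(1+s)$, so we can choose $c>0$ with $s<\theta_0(1+s-2c)$. Consider the real trigonometric polynomials with frequencies in $\Omega\cap(2\pi/m)\Z^d$ that vanish on $[m]^d\setminus\X$ and at one fixed point of $\X$. They form a space of dimension $k\ge(\theta_0-o(1))n$. By periodicity and Fact~\ref{fact:sampling}, they satisfy $\|f\|_\infty\le C_\Omega\osc f$.

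By comparison of volumes, the ball $\|f\|_\infty\le A$ of this space contains $M\ge A^{(1+s-2c)k}$ functions at mutual distances at least $A^{2c}\sigma$. By \eqref{eq:osc}, for large $A$ an estimate has error below $A^c\sigma$ for at most one of them. In model (B), draw the noise i.i.d. uniformly from $[-\sigma,\sigma]$. In both models, the $n'\le(1+o(1))n$ observations then have a density at most $\sigma^{-n'}$ on $[0,1)^{n'}$, a set of volume $1$. The probability of success, averaged over the $M$ functions, is thus at most
\[
\sigma^{-n'}/M\le A^{n[s-\theta_0(1+s-2c)+o(1)]}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{Related work}
Guarantees for unwrapping have been obtained under several kinds of assumptions.
\begin{enumerate}
\item Cucuringu and Tyagi \cite{CT} and Fanuel and Tyagi \cite{FT} study \eqref{eq:model} for a fixed smooth function on a grid that becomes dense. They allow noise of constant level, and their unwrapping relies on first differences. We keep the sampling rate fixed and let the amplitude grow. By Theorem~\ref{thm:main}, the noise must then decay.

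\item Bhandari \textit{et al.} \cite{BKR} tolerate bounded noise of order $A^{-1/\alpha}$ when $\rho\ge2^\alpha\pi e$, and Yan \textit{et al.} \cite{Yan} improve this to \eqref{eq:hod}. These are the best guarantees known to us that use only a bound on the amplitude. Their method is close to a cascade that starts from $(1-Z)^a$, and the averaging over $O(A)$ samples in Corollary~\ref{cor:null}(b) follows the way \cite{BKR} fixes constants of integration. Florescu and Bhandari \cite{FB} treat Gaussian noise in several dimensions for a modified folding operator.

\item Ordentlich \textit{et al.} \cite{OTHSW} unwrap stationary Gaussian processes by linear prediction from previously unwrapped samples, and come close to the rate--distortion bound. This is the one dimensional precedent for the exponent $s_0$ and for the recursion in Theorem~\ref{thm:design}(i). Romanov and Ordentlich \cite{RO} recover noiseless signals of finite energy at every rate above the Nyquist rate, starting from a region where the signal has decayed. A finite record need not contain such a region.

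\item Romero and Shafkulovska \cite{RS} prove that recovery from equispaced folded samples is unstable, and that an a priori bound on the energy restores stability. One of their tools is a bound on integer Chebyshev polynomials. Zhang \textit{et al.} \cite{ZZ} use cyclotomic polynomials to characterize identifiability from noiseless modulo measurements for the discrete Fourier transform and for periodic bandlimited signals.
\end{enumerate}
To our knowledge, the critical exponent on a uniform grid had not been determined before, even for $d=1$.

Several ideas in the proofs come from elsewhere. Decoding integer combinations of modulo samples is the principle of integer forcing \cite{OE}. The Frobenius congruence and the Vandermonde step in Lemma~\ref{lem:structure} were used by Kari and Szabados \cite{KS} for annihilators of bounded integer arrays, and the congruence is also central to the work of Dobrowolski \cite{Dob}. Shrinking the common zero set of small integer polynomials one component at a time follows the pattern of the arithmetic ampleness theorem of S.~Zhang \cite{SZ}.

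\subsection{Future directions}
It would be useful to bound the size of the filters that generate $\I$, and to construct short cascades for moderate $A$. Such bounds would also allow $\rho$ to grow with $A$, which is the way to approach noise of constant level. We do not know the smallest oversampling factor that suffices in that regime. Two further questions are whether the boundary layer can be unwrapped at the same exponent, and what happens at $s=s^\star$ for Gaussian noise.

\begin{thebibliography}{99}
\bibitem{BKR} A. Bhandari, F. Krahmer, and R. Raskar. On unlimited sampling and reconstruction. \emph{IEEE Trans. Signal Process.}, 69, 2021. arXiv:1905.03901.
\bibitem{CT} M. Cucuringu and H. Tyagi. Provably robust estimation of modulo 1 samples of a smooth function with applications to phase unwrapping. \emph{J. Mach. Learn. Res.}, 21, 2020.
\bibitem{Dob} E. Dobrowolski. On a question of Lehmer and the number of irreducible factors of a polynomial. \emph{Acta Arith.}, 34, 1979.
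\bibitem{FT} M. Fanuel and H. Tyagi. Denoising modulo samples: $k$-NN regression and tightness of SDP relaxation. arXiv:2009.04850, 2020.
\bibitem{Fekete} M. Fekete. \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten. \emph{Math. Z.}, 17, 1923.
\bibitem{FB} D. Florescu and A. Bhandari. Multi-dimensional unlimited sampling and robust reconstruction. arXiv:2209.06426, 2022.
\bibitem{HW} G. H. Hardy and E. M. Wright. \emph{An Introduction to the Theory of Numbers}. Oxford University Press, 6th edition, 2008.
\bibitem{Hilbert} D. Hilbert. Ein Beitrag zur Theorie des Legendre'schen Polynoms. \emph{Acta Math.}, 18, 1894.
\bibitem{Itoh} K. Itoh. Analysis of the phase unwrapping algorithm. \emph{Appl. Opt.}, 21, 1982.
\bibitem{KS} J. Kari and M. Szabados. An algebraic geometric approach to Nivat's conjecture. arXiv:1510.00177, 2015.
\bibitem{OE} O. Ordentlich and U. Erez. Integer-forcing source coding. \emph{IEEE Trans. Inform. Theory}, 63, 2017.
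\bibitem{OTHSW} O. Ordentlich, G. Tabak, P. K. Hanumolu, A. C. Singer, and G. W. Wornell. A modulo-based architecture for analog-to-digital conversion. arXiv:1806.08968, 2018.
\bibitem{RO} E. Romanov and O. Ordentlich. Above the Nyquist rate, modulo folding does not hurt. arXiv:1903.12289, 2019.
\bibitem{RS} J. L. Romero and I. Shafkulovska. Stability in unlimited sampling. arXiv:2603.24425, 2026.
\bibitem{Yan} W. Yan, Z. Li, L. Gan, H. Liu, and G. Li. Difference-based recovery for modulo sampling: tightened bounds and robustness guarantees. arXiv:2509.12971, 2025.
\bibitem{ZZ} Q. Zhang, J. Zhu, F. Qu, Z. Zhu, and D. W. Soh. On the identifiability from modulo measurements under DFT sensing matrix. arXiv:2401.00194, 2024.
\bibitem{SZ} S. Zhang. Positive line bundles on arithmetic varieties. \emph{J. Amer. Math. Soc.}, 8, 1995.
\end{thebibliography}

\appendix
\section{Technical results}
\begin{proof}[Proof of Fact~\ref{fact:power}]
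A smooth function $S=\sum_vs_vz^v$ on $\T_d$ acts on bounded arrays in the same way as a filter, with norm at most $\|S\|_1=\sum_v|s_v|$. By the Cauchy--Schwarz inequality, $\|S\|_1$ is at most a constant times the largest sup norm of a derivative of $S$ of order at most $d$. Hence
\[
\|S^a\|_1\le C_S\,a^d\,(\max|S|)^{a-d}\qquad\text{for }a\ge d .
\]
Taking $S=F$ gives the second bound. If $S$ vanishes near $K$ then $Sf=0$, because $x\mapsto\sum_vs_vf(x+v)$ has Fourier transform $S(e^{\iota\xi})\hat f(\xi)=0$. Choose a smooth $\chi:\T_d\to[0,1]$ that equals $1$ near $K$ and is supported in $\{|F|<\lambda\}$. Then $F^af=(F\chi)^af$, and taking $S=F\chi$ gives the first bound.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sampling}]
Let $\hat\phi$ be real, even and smooth, supported in $(-\pi,\pi)^d$, and equal to $1$ near $\Omega\cup\{0\}$. By Poisson summation, the Fourier transform of $\sum_if(i)\phi(\cdot-i)$ is $\hat\phi\sum_{j\in\Z^d}\hat f(\cdot+2\pi j)=\hat f$. We can take $C_\Omega=\sup_x\sum_i|\phi(x-i)|$.
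\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:cyclo}]
Take $Y$ in normal form. The restrictions of an integer filter to the components $\{\zeta^j\}\times\T_r$ are Laurent polynomials in $r$ variables over $\Z[e^{2\pi\iota/N}]$, and they are Galois conjugates of one another. These polynomials form an integral domain, which proves (a). The number in (c) is the trace of the constant term of such a polynomial, so it is an integer. For (b), the equations $z^v=1$ with $v\in\Lambda_Y$ define the group $\langle\zeta\rangle\times\T_r$, and within this group the equation $\Phi_N(Z_0)=0$ defines $Y$.
\end{proof}

\end{document}
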